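# Short proofs of the Anantharaman–Le Bris expansions in weakly random homogenization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anantharaman and Le Bris proved a first-order expansion of the corrector and the homogenized matrix for a weakly random perturbation of a periodic medium. We derive their theorem, with a sharper remainder, from one algebraic identity and the Cauchy–Schwarz inequality. We also give a short proof, to every order, of the other principal expansion in their paper, the "defect" expansion, which they obtained formally. The key is a bound for complex product measures that is uniform in the volume. It replaces the cluster estimates previously used for Bernoulli laws.

## 1. Setting and results

We follow the numbering of the arXiv version of [AL].

Let $Q=[-\frac12,\frac12]^d$, and let $(\tau_k)_{k\in\mathbb Z^d}$ be an ergodic measure-preserving action on a probability space $\Omega$. A field $f$ is *stationary* if $f(x+k,\omega)=f(x,\tau_k\omega)$. Its mean is $\langle f\rangle=\mathbb E\int_Q f$.

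Let $H\cong L^2(Q\times\Omega;\mathbb R^d)$ be the space of square-integrable stationary vector fields, with inner product $(f,g)=\langle f\cdot g\rangle$. Let $V\subset H$ be the closed subspace of gradients with mean zero. The corrector problem rests on the following classical fact, proved in the appendix for completeness.

**(F1)** $V^\perp$ is the space of divergence-free fields in $H$.

Let $A_0$ and $C$ be $\mathbb Z^d$-periodic matrix fields, not necessarily symmetric. Assume that, for some $M,\alpha,\beta>0$,
$$(A_0+sC)\xi\cdot\xi\ge\alpha|\xi|^2,\qquad |(A_0+sC)\xi|\le\beta|\xi|\qquad(|s|\le M,\ \xi\in\mathbb R^d).$$
For $\eta>0$, let $b_\eta$ be a stationary scalar field with $|b_\eta|\le M$, and set
$$A_\eta=A_0+b_\eta C.$$

For $\eta\ge0$ and $f\in H$, the Lax–Milgram lemma gives a unique $G_\eta f\in V$ such that
$$A_\eta G_\eta f+f\perp V,\qquad\text{and}\qquad \|G_\eta f\|\le\alpha^{-1}\|f\|. \tag{1}$$
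Fix $e\in\mathbb R^d$. The corrector and the homogenized matrix are defined by
$$\nabla w^\eta=G_\eta(A_\eta e),\qquad u_\eta=e+\nabla w^\eta,\qquad A_\eta^*e=\langle A_\eta u_\eta\rangle .$$
Thus $A_\eta u_\eta\perp V$. By uniqueness, $u_0$ is the deterministic periodic solution. For $e'\in\mathbb R^d$, let $\tilde u\in e'+V$ be the periodic adjoint solution, so that $A_0^T\tilde u\perp V$.

### The main theorem

Parts (a) and (b) below are Theorem 2 of [AL]. Part (c) is an addition.

**Theorem 1.** *Suppose that $m_\eta=\|b_\eta\|_{L^\infty(Q;L^2(\Omega))}$ is positive and tends to $0$. Then, along a subsequence, $b_\eta/m_\eta$ converges weakly-∗ in $L^\infty(Q;L^2(\Omega))$ to some $\bar b$. Along any such subsequence, (a) and (b) hold.*

*(a) Weakly in $H$,*
$$\nabla w^\eta=\nabla w^0+m_\eta\nabla v+o(m_\eta),$$
*where $\nabla v=G_0(\bar bCu_0)$ is the solution in $V$ of $-\operatorname{div}(A_0\nabla v)=\operatorname{div}(\bar bCu_0)$.*

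*(b) The homogenized matrix satisfies*
$$A_\eta^*e=A_0^*e+m_\eta\Big(\int_Q\mathbb E[\bar b]\,Cu_0+\int_QA_0\,\mathbb E[\nabla v]\Big)+o(m_\eta).$$

*(c) Moreover, for every $\eta$ and without extraction,*
$$\Big|(A_\eta^*-A_0^*)e\cdot e'-\int_Q\mathbb E[b_\eta]\,Cu_0\cdot\tilde u\Big|\le \alpha^{-1}\|Cu_0\|\,\|C^T\tilde u\|\,m_\eta^2 .$$

### The defect expansion

Section 3 of [AL] takes $b_\eta=\sum_k B_\eta^k\mathbf 1_{Q+k}$, where the $B_\eta^k$ are independent with a common law $\mu_\eta$ on $[-M,M]$. It assumes that there are compactly supported distributions $P_j$ such that, for each $\varphi\in C^\infty(\mathbb R)$,
$$\mu_\eta[\varphi]=\varphi(0)+\sum_{j=1}^r\eta^jP_j[\varphi]+o(\eta^r). \tag{2}$$
In [AL], $r=2$. We allow any $r\ge1$. It follows from (2) that each $P_j$ is supported in $[-M,M]$ and that $P_j[1]=0$.

Let $N$ be odd and $n=N^d$. Let $F_N(\mathbf s)$ be the periodic homogenized matrix of $A_0+\sum_k s_k\mathbf 1_{Q+k}C$ on the supercell $NQ$, which has one variable $s_k$ for each of its $n$ cells. This function is smooth near $[-M,M]^n$ (see Section 4). Define matrices $K_j^N$ by the polynomial identity
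$$(\delta_0+zP_1+\dots+z^rP_r)^{\otimes n}[F_N]=\sum_{j\ge0}z^jK_j^N. \tag{3}$$
Then $K_0^N=A_0^*$. By translation invariance,
$$K_1^N=n\,P_1[F_N^0],\qquad K_2^N=n\,P_2[F_N^0]+\frac n2\sum_{k\ne0}(P_1\otimes P_1)[F_N^{0,k}],$$
where the superscripts on $F_N$ list the variables that are not set to zero. These are the one- and two-defect coefficients $A_1^{*,N}$ and $A_2^{*,N}$ of [AL].

**Theorem 2.** *Under (2), the limits $K_j=\lim_{N\to\infty}K_j^N$ exist for $1\le j\le r$, and*
$$A_\eta^*=A_0^*+\sum_{j=1}^r\eta^jK_j+o(\eta^r).$$

### Previous work and what is new

**Theorem 1.** The only earlier proof I know is that of [AL]. It bounds the difference quotients of the correctors by an energy argument from [AL1]. It then extracts a further subsequence, recognizes the limit as a gradient, passes to the limit in the random equation, and inserts the result into the formula for $A_\eta^*$.

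That proof is not long, but only its energy bound is needed. Here the changes in the corrector and in the matrix are written exactly as fixed linear functions of one field, and one inequality gives the limit of that field. There is no compactness argument for correctors and no limit in an equation. The same inequality gives (c).

**Theorem 2.** In [AL] the expansion is formal, except in dimension one and in the small-amplitude regime of their Corollary 4. Their Proposition 7 proves that $K_1^N$ converges. Their Proposition 8 states that $K_2^N$ is bounded, with the proof omitted as long and technical, and they conjecture its convergence.

For Bernoulli perturbations, Mourrat [Mo] proved the first-order expansion in a discrete model, using Green function and quantitative corrector estimates. Duerinckx and Gloria [DG1] then proved analyticity in the Bernoulli parameter, using cluster expansions and a hierarchy of energy estimates. The later papers [GGMN, DG2] on Poisson models use estimates of the same kind. In [DG1], the general laws of [AL] are mentioned as a possible extension, and the existence of an abstract proof of analyticity is left open.

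Lemma 3 below supplies such a proof, with one conjugation and one energy estimate. To my knowledge this lemma is new, as is Theorem 2 for general laws.

**Borrowed ideas.** The polarization field of Section 2 is a standard device in the theory of composites [Mi], as are complex coefficients [GP]. Testing with $\tilde u$ comes from [AL, Remark 2]. Transferring a change of product measure to the operator is in the spirit of Mookerjee's augmented space [Mk] and of the duality method of Landim, Olla and Varadhan [LOV]. No result from these papers is used.

## 2. Proof of Theorem 1

The fields $b_\eta/m_\eta$ lie in the unit ball of $L^\infty(Q;L^2(\Omega))$, a bounded closed convex subset of $L^2(Q\times\Omega)$. So a subsequence converges weakly in $L^2(Q\times\Omega)$ to some $\bar b$ in that ball. The convergence is weak-∗ because $L^2(Q\times\Omega)$ is dense in $L^1(Q;L^2(\Omega))$.

Let $p_\eta=b_\eta Cu_\eta$ be the polarization field. Write the difference of the fluxes in two ways:
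$$A_\eta u_\eta-A_0u_0=A_0(u_\eta-u_0)+p_\eta=A_\eta(u_\eta-u_0)+b_\eta Cu_0. \tag{4}$$
The left side is orthogonal to $V$, and $u_\eta-u_0\in V$. Hence
$$u_\eta-u_0=G_0p_\eta=G_\eta(b_\eta Cu_0),\qquad (A_\eta^*-A_0^*)e=\langle p_\eta+A_0G_0p_\eta\rangle. \tag{5}$$
Bounded linear maps are weakly continuous. So (a) and (b) both follow once we show that $p_\eta/m_\eta\rightharpoonup\bar bCu_0$.

Since $Cu_0$ is deterministic, $\|b_\eta Cu_0\|\le m_\eta\|Cu_0\|$. By (1), (5) and Cauchy–Schwarz, every $g\in H$ therefore satisfies
$$|(p_\eta-b_\eta Cu_0,\,g)|=|(u_\eta-u_0,\,b_\eta C^Tg)|\le\alpha^{-1}m_\eta\|Cu_0\|\,\|b_\eta C^Tg\|. \tag{6}$$
The last factor tends to $0$ by dominated convergence, since $b_\eta$ is bounded and tends to $0$ in measure. Also $(b_\eta Cu_0,g)/m_\eta\to(\bar bCu_0,g)$, since $Cu_0\cdot g\in L^1(Q;L^2(\Omega))$. This proves (a) and (b).

For (c), pair the first equality in (4) with $\tilde u$. Since $\tilde u-e'\in V$ and $A_0^T\tilde u\perp V$, this gives
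$$(A_\eta^*-A_0^*)e\cdot e'=(p_\eta,\tilde u).$$
Now take $g=\tilde u$ in (6) and use $\|b_\eta C^T\tilde u\|\le m_\eta\|C^T\tilde u\|$. ∎

**Remark.** The second-order matrix expansion of [AL, Corollary 3] follows too. Suppose that $b_\eta=\eta\bar b+\eta^2\bar r+o(\eta^2)$ weakly-∗. By uniform boundedness, $b_\eta/\eta\to\bar b$ in norm. The argument above, normalized by $\eta$, gives $(u_\eta-u_0)/\eta\rightharpoonup\nabla v$. Hence
$$\begin{aligned}(A_\eta^*-A_0^*)e\cdot e'&=(b_\eta Cu_0,\tilde u)+(u_\eta-u_0,\,b_\eta C^T\tilde u)\\&=\eta(\bar bCu_0,\tilde u)+\eta^2\big[(\bar rCu_0,\tilde u)+(\nabla v,\bar bC^T\tilde u)\big]+o(\eta^2).\end{aligned}$$

## 3. A uniform bound for complex product measures

Let $\mathbb T=\mathbb R^d/N\mathbb Z^d$, with normalized Lebesgue measure. Let $\Sigma\subset\mathbb C$ be compact, and let $n$ be any positive integer. Let $\mathbf s\mapsto a(\cdot,\mathbf s)$ be continuous from $\Sigma^n$ to $L^\infty(\mathbb T;\mathbb C^{d\times d})$, with
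$$\operatorname{Re}(a\xi\cdot\bar\xi)\ge\lambda|\xi|^2,\qquad|a\xi|\le\Lambda|\xi|\qquad(\xi\in\mathbb C^d),$$
where $0<\lambda\le\Lambda$. By Lax–Milgram there is a unique $u(\cdot,\mathbf s)$ such that $u-e$ is the gradient of a periodic function and $au$ is divergence-free on $\mathbb T$. It depends continuously on $\mathbf s$ in $L^2(\mathbb T)$. The periodic homogenized matrix is given by $F(\mathbf s)e=\int_{\mathbb T}au$.

We write $\|\mu\|$ for the total variation of a complex measure $\mu$.

**Lemma 3.** *Suppose that, for almost every $x$, the matrix $a(x,\mathbf s)$ depends on at most $\Gamma$ of the variables $s_k$. There is $c=c(\lambda,\Lambda,\Gamma)>0$ such that every complex measure $\mu$ on $\Sigma$ with $\mu(\Sigma)=1$ and $\|\mu\|\le1+c$ satisfies*
$$\Big|\int F\,d\mu^{\otimes n}\Big|\le\frac{8\Lambda^2}{\lambda}.$$

The trivial bound grows like $\|\mu\|^n$. This one depends on neither $n$ nor $N$.

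*Proof.* Write $\mu=\rho\pi$, where $\pi=|\mu|/\|\mu\|$ is a probability measure and $|\rho|=\|\mu\|$. For $f\in L^2(\pi)$, let $Rf$ be the constant function $\int f\,d\mu-\int f\,d\pi$. Then $R1=0$, so $R^2=0$. The norm $\theta$ of $R$ satisfies
$$\theta^2=\int|\rho-1|^2d\pi=\|\mu\|^2-1.$$
The operator $W=I+R$ has the properties
$$W1=1,\qquad \int Wf\,d\pi=\int f\,d\mu,\qquad W^{-1}=I-R.$$

Let $W_k$ denote $W$ acting in the variable $s_k$. Take $|e|=1$. In $L^2(\mathbb T\times\Sigma^n,\,dx\otimes\pi^{\otimes n})$, set
$$U=W_1\cdots W_n\,u,\qquad J=W_1\cdots W_n\,(au).$$
The mean of $J$ is $\int Fe\,d\mu^{\otimes n}$, so it suffices to bound $\|J\|$.

The $W_k$ fix constants and do not act on $x$. Thus $U-e$ is still the gradient of a periodic function, and $J$ is still divergence-free. Consequently
$$(J,U)=(J,e). \tag{7}$$

Fix $x$, and let $S_x$ be the product of those $W_k$ for which $a(x,\cdot)$ depends on $s_k$. All the other $W_k$ commute with multiplication by $a(x,\cdot)$. So, at $x$,
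$$J=S_x\,a\,S_x^{-1}U.$$
The operators $S_x$ and $S_x^{-1}$ together contain at most $2\Gamma$ factors $I\pm R$. Expanding them and integrating in $x$ gives
$$\|J-aU\|\le\Lambda\big((1+\theta)^{2\Gamma}-1\big)\|U\|\le\tfrac\lambda2\|U\|,$$
provided that $c$ is small enough. With (7), this yields
$$\tfrac\lambda2\|U\|^2\le\operatorname{Re}(J,U)\le\|J\|\le2\Lambda\|U\|.$$
Hence $\|U\|\le4\Lambda/\lambda$ and $\|J\|\le8\Lambda^2/\lambda$. ∎

To pass to infinite volume we need only the qualitative convergence of supercell approximations [BP], which is also proved in the appendix.

**(F2)** Let $A$ be a real, bounded, uniformly elliptic, stationary ergodic matrix field. The periodic homogenized matrix of $A|_{NQ}$ tends to $A^*$ almost surely and in expectation.

**The Bernoulli case.** This is now immediate. Take $\mu=(1-p)\delta_0+p\delta_1$ with $p\in\mathbb C$. By Lemma 3, the polynomials $p\mapsto\int F_N\,d\mu^{\otimes n}$ are uniformly bounded on the ellipse $|p|+|1-p|<1+c$. By (F2), they converge on $[0,1]$ to the homogenized matrix. Vitali's theorem shows that this matrix is analytic in $p$ on $[0,1]$, and that all derivatives converge.

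The same argument covers the setting of [DG1, Theorem 2.1], where the background is random and the inclusions overlap at most $\Gamma$ times. Condition on everything except the Bernoulli variables, apply Lemma 3 to the finitely many inclusions that meet $NQ$, and take the expectation.

## 4. Proof of Theorem 2

Cauchy's formula turns the distributions in (2) into measures, to which Lemma 3 applies.

**Step 1: complex amplitudes.** Let $D\subset\mathbb C$ be a thin convex open neighbourhood of $[-M,M]$. Choose it so that, for $s\in D$, the matrix $A_0+sC$ satisfies the bounds of Section 3 with $\lambda=\alpha/2$ and $\Lambda=2\beta$. The operator of the supercell problem is affine in $\mathbf s\in D^n$ and invertible. Its inverse, and hence $F_N$, is holomorphic on $D^n$.

**Step 2: from distributions to measures.** Fix a smooth simple contour $\gamma\subset D$ surrounding $[-M,M]$. Fix $\chi\in C_c^\infty(\mathbb R)$, supported inside $\gamma$ and equal to $1$ near $[-M,M]$. For $\zeta\in\gamma$, put $\varphi_\zeta(s)=\chi(s)/(\zeta-s)$.

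To a distribution $T$ supported in $[-M,M]$, associate the complex measure
$$\widehat T(d\zeta)=\frac{1}{2\pi i}\,T[\varphi_\zeta]\,d\zeta\quad\text{on }\gamma.$$
By Cauchy's formula, $\int f\,d\widehat T=T[f]$ for every $f$ holomorphic in $D$. We may therefore replace $T$ by $\widehat T$, one variable at a time, when acting on $F_N$.

Set
$$T_\eta=\mu_\eta-\delta_0-\sum_{j=1}^r\eta^jP_j,\qquad \sigma_\eta=\widehat{T_\eta},\qquad \nu(z)=\sum_{j=1}^rz^j\widehat{P_j}.$$
The measures $\sigma_\eta$ and $\nu(z)$ have mass zero.

Along any sequence $\eta\to0$, the functionals $\eta^{-r}T_\eta$ tend to $0$ pointwise on the Fréchet space $C^\infty(\mathbb R)$, by (2). By Banach–Steinhaus, they do so uniformly on the compact set $\{\varphi_\zeta:\zeta\in\gamma\}$. Thus
$$\|\sigma_\eta\|=o(\eta^r). \tag{8}$$

**Step 3: an expansion uniform in $N$.** For a measure $\nu$ of mass zero on $\gamma$, put
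$$\Phi_N(\nu)=\int F_N\,d(\delta_0+\nu)^{\otimes n}.$$
By Step 2 and (3),
$$\int F_N\,d\mu_\eta^{\otimes n}=\Phi_N(\nu(\eta)+\sigma_\eta),\qquad \Phi_N(\nu(z))=\sum_{j\ge0}z^jK_j^N.$$
Apply Lemma 3 with $\Sigma=\gamma\cup\{0\}$ and $\Gamma=1$. It gives constants $c$ and $L$, independent of $N$, such that $|\Phi_N(\nu)|\le L$ whenever $\|\nu\|\le c$.

Choose $\varepsilon>0$ such that $\|\nu(z)\|\le c/2$ for $|z|\le\varepsilon$. Cauchy's inequalities give
$$|K_j^N|\le L\varepsilon^{-j}\qquad\text{for all }j\text{ and }N. \tag{9}$$

Let $\eta\le\varepsilon/2$ be so small that $\|\sigma_\eta\|\le c/2$. The polynomial
$$t\mapsto\Phi_N(\nu(\eta)+t\sigma_\eta)-\Phi_N(\nu(\eta))$$
vanishes at $0$ and is bounded by $2L$ when $|t|\,\|\sigma_\eta\|\le c/2$. By the Schwarz lemma, its value at $t=1$ has norm at most $4L\|\sigma_\eta\|/c$. Together with (9), this gives
$$\Big|\int F_N\,d\mu_\eta^{\otimes n}-\sum_{j=0}^r\eta^jK_j^N\Big|\le\frac{4L}{c}\|\sigma_\eta\|+2L\Big(\frac\eta\varepsilon\Big)^{r+1}. \tag{10}$$
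The right side is independent of $N$, and it is $o(\eta^r)$ by (8).

**Step 4: infinite volume.** By (9), the sequence $(K_1^N,\dots,K_r^N)$ is bounded. By (10) and (F2), each of its limit points $(K_1,\dots,K_r)$ satisfies
$$A_\eta^*=A_0^*+\sum_{j=1}^r\eta^jK_j+o(\eta^r).$$
The coefficients of an asymptotic expansion are unique. So there is only one limit point, and the whole sequence converges. ∎

## Appendix. The two classical facts

Facts (F1) and (F2) belong to the basic qualitative theory [JKO, BP] and involve no perturbation. We derive them from two textbook results. Write $f^N(x)=f(Nx)$.

- *Ergodic theorem.* If $f$ is stationary and $\langle|f|\rangle<\infty$, then almost surely $f^N\to\langle f\rangle$ in distributions. If $\langle|f|^2\rangle<\infty$, the convergence is also weak in $L^2(Q)$.
- *Div–curl lemma.* If gradients $y_N\rightharpoonup y$ and divergence-free fields $j_N\rightharpoonup j$ in $L^2(Q)$, then $y_N\cdot j_N\to y\cdot j$ in distributions in the interior of $Q$.

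**Proof of (F1).** Let $g\in V$, and let $f\in H$ be divergence-free. The ergodic theorem gives $(f\cdot g)^N\to(f,g)$. The div–curl lemma gives $f^N\cdot g^N\to\langle f\rangle\cdot\langle g\rangle=0$. So $f\perp V$.

Conversely, for $\psi\in C_c^\infty(\mathbb R^d)$ and $X\in L^\infty(\Omega)$, consider the stationary function $\phi(x,\omega)=\sum_k\psi(x-k)X(\tau_k\omega)$. A change of variables gives
$$(f,\nabla\phi)=\mathbb E\Big[X\int_{\mathbb R^d}f\cdot\nabla\psi\Big]\qquad(f\in H).$$
Taking $f$ constant shows that $\nabla\phi\in V$. If $f\perp V$, it follows that $\int f\cdot\nabla\psi=0$ almost surely. Letting $\psi$ range over a countable dense family shows that $f$ is almost surely divergence-free. ∎

**Proof of (F2).** Let $u\in e+V$ and $u'\in e'+V$ satisfy $Au\perp V$ and $A^Tu'\perp V$. Then $A^*e\cdot e=(Au,u)$, so $A^*$ is coercive. Also
$$\langle A^Tu'\rangle\cdot e=(u',Au)=e'\cdot A^*e,$$
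so $\langle A^Tu'\rangle=(A^*)^Te'$.

Fix a typical $\omega$ and rescale the supercell to $Q$. Let $y_N$ be the solution field there: $y_N-e$ is the gradient of a periodic function, and $j_N=A^Ny_N$ is divergence-free on the unit torus. The energy estimate bounds both fields in $L^2(Q)$, uniformly in $N$ and $\omega$.

Let $(y,j)$ be a weak limit point. Apply the div–curl lemma to both sides of
$$j_N\cdot(u')^N=y_N\cdot(A^Tu')^N,$$
with $e'$ ranging over a basis. This gives $j=A^*y$. Now $y-e$ is the gradient of a periodic function, $j$ is divergence-free on the torus, and $A^*$ is constant and coercive. Hence $y=e$.

Therefore $\int_Qj_N\to A^*e$ almost surely. Convergence in expectation follows by bounded convergence. ∎
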